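\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

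\title[Commutators along curves: a short proof]{A short proof of the $L^p$-to-$L^q$ characterizations for commutators along monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_\gamma$ be the Hilbert transform along a monomial curve and let $b$ be a complex valued function. We give a short proof of Oikari's theorem that the $L^p$-to-$L^q$ norm of $[b,H_\gamma]$ is comparable to the $\BMO^{\gamma,\alpha}$ norm of $b$. The proof covers the same exponents and works in every dimension.

The lower bound follows from Fourier inversion, one integration by parts along the curve, and Cramer's rule. It needs no geometric construction, no large parameter and no absorption of errors. The upper bound is proved without sparse domination.

We also obtain short proofs of the characterization of compactness and of the case $q<p$.
\end{abstract}

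\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix $n\geq2$, numbers $0<\beta_1<\dots<\beta_n$ and two different vectors of signs $\varepsilon^+,\varepsilon^-\in\{-1,1\}^n$. They determine the monomial curve
\[
\gamma(\pm t)=(\varepsilon_1^{\pm}t^{\beta_1},\dots,\varepsilon_n^{\pm}t^{\beta_n}),\qquad t\geq0.
\]
Our subject is the commutator
\[
[b,H_\gamma]f=bH_\gamma f-H_\gamma(bf),\qquad H_\gamma f(x)=\mathrm{p.v.}\int_\R f(x-\gamma(t))\frac{\ud t}{t}.
\]
Throughout, $b\in L^1_{\loc}(\R^n;\C)$, $p,q\in(1,\infty)$, $\abs\beta=\sum_i\beta_i$ and $\alpha/\abs\beta=1/p-1/q$. Let $\Omega(n)$ be the convex hull of the points
\[
(0,0),\quad(1,1),\quad\Big(\frac{2}{n+1},\frac{2n-2}{n^2+n}\Big),\quad\Big(\frac{n^2-n+2}{n^2+n},\frac{n-1}{n+1}\Big),
\]
and put $\Xi(n)=\inte\Omega(n)\cup\{(s,s):0<s<1\}$. In the plane, $(1/p,1/q)\in\Xi(2)$ means that $p\leq q<p(\Xi)$, where $p(\Xi)=p/(2-p)$ for $p\leq3/2$ and $p(\Xi)=2p$ for $p\geq3/2$. The function spaces below are defined in Section \ref{sec:notation}.

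\begin{thm}\label{thm:bdd}
If $(1/p,1/q)\in\Xi(n)$, then
\[
\Norm{[b,H_\gamma]}{L^p(\R^n)\to L^q(\R^n)}\sim\Norm{b}{\BMO^{\gamma,\alpha}(\R^n)}.
\]
\end{thm}

\begin{thm}\label{thm:comp}
If $(1/p,1/q)\in\Xi(n)$, then $[b,H_\gamma]\colon L^p(\R^n)\to L^q(\R^n)$ is compact if and only if $b\in\VMO^{\gamma,\alpha}(\R^n)$.
\end{thm}

\begin{thm}\label{thm:q<p}
If $q<p$ and $1/q=1/r+1/p$, then
\[
\Norm{[b,H_\gamma]}{L^p(\R^n)\to L^q(\R^n)}\sim\Norm{b}{\dot L^r(\R^n)}:=\inf_{c\in\C}\Norm{b-c}{L^r(\R^n)},
\]
and the commutator is compact whenever these quantities are finite.
\end{thm}

For $n=2$ these are the three main theorems of Oikari \cite{O23}, with the same exponents. That article also proves sufficiency for all $n$. Our contribution is a simpler proof. The principal result, Theorem \ref{thm:bdd}, is proved in Sections \ref{sec:UB}, \ref{sec:osc} and \ref{sec:LB}, which can be read without the other proofs.

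\subsection{Notation}\label{sec:notation}
\begin{itemize}
\item We write $\rho^\beta x=(\rho^{\beta_1}x_1,\dots,\rho^{\beta_n}x_n)$ and $\abs x_\beta=\max_i\abs{x_i}^{1/\beta_i}$. Thus $\gamma(\rho t)=\rho^\beta\gamma(t)$ for $\rho>0$, and $\abs{\gamma(t)}_\beta=\abs t$. We set $c_\beta=2^{1/\beta_1}$.
\item A \emph{cube} is a set $Q=Q(x,\rho)=\{y:\abs{y_i-x_i}<\rho^{\beta_i}/2\text{ for all }i\}$. Its side is $\ell(Q)=\rho$, its measure is $\rho^{\abs\beta}$, and $\Lambda^\beta Q=Q(x,\Lambda\rho)$.
\item With $\ave b_Q=\fint_Qb$, let
\[
\calO^\alpha(b;Q)=\ell(Q)^{-\alpha}\fint_Q\abs{b-\ave b_Q},\qquad\Norm b{\BMO^{\gamma,\alpha}}=\sup_Q\calO^\alpha(b;Q),
\]
and $M^\#b(x)=\sup_{Q\ni x}\calO^0(b;Q)$.
\item The space $\VMO^{\gamma,\alpha}$ consists of those $b\in\BMO^{\gamma,\alpha}$ for which $\calO^\alpha(b;Q)\to0$ uniformly as $\ell(Q)\to0$ and as $\ell(Q)\to\infty$, and $\calO^\alpha(b;Q+x)\to0$ as $\abs x\to\infty$ for each fixed $Q$.
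\item The dilates of a kernel are $K_\rho(x)=\rho^{-\abs\beta}K(\rho^{-\beta}x)$. We fix $0\leq\phi\in C_c^\infty(Q(0,1))$ with $\int\phi=1$ and put $S_\rho f=\phi_\rho*f$.
\item Pairings are bilinear, $\ave{f,g}=\int fg$. Implicit constants depend only on $\gamma$, the exponents and fixed auxiliary functions, unless a subscript says otherwise.
\end{itemize}

Each of our sufficient conditions implies that $b\in L^s_{\loc}$ for some $s>1$. Then $[b,H_\gamma]f$ is a well defined function for $f\in L^\infty_c$. For necessity we use only the formula
\begin{equation}\label{eq:pair}
\ave{[b,H_\gamma]f,g}=\int_{\R^n}\int_\R\big(b(x)-b(x-\gamma(t))\big)f(x-\gamma(t))g(x)\frac{\ud t}{t}\ud x
\end{equation}
for $f,g\in L^\infty_c$ with disjoint supports. Here $t$ stays in a compact subset of $\R\setminus\{0\}$, so the integral converges absolutely for every $b\in L^1_{\loc}$.

\subsection{Main results in detail}
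We begin with sufficiency.

\begin{thm}\label{thm:up}
If $(1/p,1/q)\in\Xi(n)$, then $\Norm{[b,H_\gamma]}{L^p\to L^q}\lesssim\Norm b{\BMO^{\gamma,\alpha}}$.
\end{thm}

Bongers, Guo, Li and Wick \cite{BGLW} proved the case $q=p$, using the sparse bounds of Cladek and Ou \cite{CO}. The full range was obtained in \cite{O23} from a sparse bound for the commutator. We use older tools instead. For $q>p$ the commutator is pointwise dominated by a fractional integral along $\gamma$. Such operators were studied by Ricci and Stein \cite{RS}, and we bound ours by Bourgain's summation argument \cite{Bou}. For $q=p$ we combine the decomposition of Duoandikoetxea and Rubio de Francia \cite{DR} with the Cauchy integral argument of Coifman, Rochberg and Weiss \cite{CRW}. The interpolation in that proof is of the kind used for rough singular integrals by Watson \cite{Wat}.

The main difficulty has been necessity. As in \cite{O23}, we derive all necessity statements from one local estimate.

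\begin{thm}\label{thm:osc}
There are constants $C,\Lambda\geq1$, depending only on $\gamma$, with the following property. For every $b\in L^1_{\loc}$ and every cube $Q$ there are functions $f_Q,g_Q$ with disjoint supports such that
\[
\abs{f_Q},\abs{g_Q}\leq1_{\Lambda^\beta Q},\qquad\int_Q\abs{b-\ave b_Q}\leq C\abs{\ave{[b,H_\gamma]f_Q,g_Q}}.
\]
\end{thm}

In the plane, lower bounds were proved in \cite{O22,O23} and by Li, Martikainen and Oikari \cite{LMO}. These works adapt the approximate weak factorization of Hyt\"onen \cite{Hyt} and rest on a detailed study of how arcs of $\gamma$ foliate a cube.

The closest earlier work, and the simplest earlier proof that we know, is that of Li and Zeng \cite{LZ}. They prove the lower bound for $q=p$ in all dimensions, with the details written for $n=3$. They join each point of $Q$ to each point of a companion cube by a unique chain of $n$ arcs, found by a contraction argument with two large parameters. They then change variables, freeze the Jacobian, and absorb the resulting error in two separate cases.

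Our proof has none of these steps. It consists of two lemmas. The first shows that the commutator controls the difference between $b$ and any smooth average of $b$ along an arc. One such difference appears in the testing condition of \cite{BGLW}; we reach all of them through Janson's device \cite{Jan} of expanding a factor of the kernel in exponentials. The second lemma, which is the new point, shows that finitely many of these differences control the mean oscillation. Its proof is an exact algebraic identity, obtained by the determinant trick familiar from Nakayama's lemma.

For compactness we need an approximation result.

\begin{thm}\label{thm:dens}
Let $b\in\VMO^{\gamma,\alpha}$. If $0\leq\alpha<\beta_1$, then $b$ is a limit of $C_c^\infty$ functions in the $\BMO^{\gamma,\alpha}$ seminorm. If $\alpha\geq\beta_1$, then $b$ is constant.
\end{thm}

This density goes back to Uchiyama \cite{Uch} and appears in the present setting in \cite{O23}. We prove it by mollification, in the manner of Sarason \cite{Sar}. In the case $q<p$, the use of random signs is from \cite{Hyt}, and the reduction of compactness to the diagonal case is from \cite{O23}.

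\subsection{Quoted results}
Besides the Poincar\'e inequality and the classical interpolation theorems, we use the following facts. None of them concerns commutators, and Theorem \ref{thm:osc} needs none of them.

\begin{enumerate}[(A)]
\item The operator $H_\gamma$ is bounded on $L^s$ for $1<s<\infty$, and is the strong limit of its truncations \cite{SW,DR}.

\item Let $\mu$ be the image under $\gamma$ of a measure $\psi(t)\ud t$ with $\psi\in C_c^\infty(\R\setminus\{0\})$. The vectors $\gamma'(t),\dots,\gamma^{(n)}(t)$ are linearly independent for $t\neq0$, so van der Corput's lemma gives $\abs{\widehat\mu(\xi)}\lesssim(1+\abs\xi)^{-1/n}$ \cite[Chapter VIII]{St}.

\item For the same $\mu$ and $(1/p,1/q)\in\inte\Omega(n)$ we have $\Norm{\mu*f}{L^q}\lesssim\Norm f{L^p}$ \cite{Chr,TW}.

\item The standard theory on the space of homogeneous type $(\R^n,\abs{\cdot}_\beta,\mathrm dx)$; see \cite{CW,ST,AV,Mar}. Let $1<s<\infty$ and $Tf=K*f$, where $K\in L^\infty_c$ and $\Norm{\widehat K}{L^\infty}\leq B$. The classes $A_s$ are defined with our cubes.
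\begin{enumerate}[(D1)]
\item If $\int_{\abs x_\beta\geq c_\beta\abs y_\beta}\abs{K(x-y)-K(x)}\ud x\leq B$ for all $y$, then $\Norm T{L^s\to L^s}\lesssim B$.
\item Suppose that, for $x\neq0$ and $\abs x_\beta\geq c_\beta\abs y_\beta$,
\[
\abs{K(x)}\leq B\abs x_\beta^{-\abs\beta},\qquad\abs{K(x-y)-K(x)}\leq B\abs y_\beta^{\beta_1}\abs x_\beta^{-\abs\beta-\beta_1}.
\]
Then $\Norm T{L^s(w)\to L^s(w)}\lesssim_{A}B$ whenever $[w]_{A_s}\leq A$.
\item (John--Nirenberg) There is $a_s>0$ such that $[e^{sab}]_{A_s}\lesssim1$ whenever $b$ is real, $\Norm b{\BMO^{\gamma,0}}\leq1$ and $-a_s\leq a\leq a_s$. In particular, $e^{a_s\abs b}\in L^1_{\loc}$.
\item (Fefferman--Stein) If $u\in L^s$, then $\Norm u{L^s}\lesssim\Norm{M^\#u}{L^s}$.
\end{enumerate}
\end{enumerate}

In the plane, (C) is a well known consequence of (B). Split $\mu$ into Littlewood--Paley pieces with frequencies $1+\abs\xi\sim2^k$. Convolution with the $k$th piece has norm $O(2^k)$ from $L^1$ to $L^\infty$, norm $O(2^{-k/2})$ on $L^2$, and norm $O(1)$ on $L^1$ and $L^\infty$. By interpolation these norms are bounded on the triangle $\Omega(2)$ and decay geometrically in its interior.

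\section{Sufficiency for $q\geq p$}

\subsection{Boundedness}\label{sec:UB}
Choose an even smooth function $\theta\geq0$, supported in $\{1/2\leq\abs t\leq2\}$, with $\sum_{j\in\Z}\theta(2^{-j}t)=1$ for $t\neq0$. Put
\[
A_jf(x)=\int_\R f(x-\gamma(t))\theta(2^{-j}t)\frac{\ud t}{t},
\]
and define $A_j^+$ in the same way with $\mathrm dt/\abs t$. By (A), $H_\gamma=\sum_jA_j$ strongly on $L^s$. By scaling and (C), or Minkowski's inequality when $q=p$,
\begin{equation}\label{eq:scale}
\Norm{A_j^+}{L^p\to L^q}\lesssim2^{-j\abs\beta(1/p-1/q)},\qquad(1/p,1/q)\in\Xi(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:up} for $q>p$]
Let $\Norm b{\BMO^{\gamma,\alpha}}\leq1$. We first recall the argument of Meyers \cite{Mey}. At a Lebesgue point $x$, telescoping over the cubes $Q(x,2^{-i}\rho)$ gives $\abs{b(x)-\ave b_{Q(x,\rho)}}\lesssim\rho^\alpha$, since $\alpha>0$. If $\rho=\abs{x-y}_\beta$, then $Q(x,\rho)$ and $Q(y,\rho)$ lie in a cube of comparable side. Hence $\abs{b(x)-b(y)}\lesssim\abs{x-y}_\beta^\alpha$ for Lebesgue points $x,y$, and so, almost everywhere,
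\[
\abs{[b,H_\gamma]f}\lesssim\mathcal I\abs f,\qquad\mathcal I:=\sum_{j\in\Z}2^{j\alpha}A_j^+.
\]

Let $f\geq0$ and $\Norm f{L^p}=1$. Choose $s_0<q<s_1$ with $(1/p,1/s_i)\in\inte\Omega(n)$. By \eqref{eq:scale},
\[
\Norm{2^{j\alpha}A_j^+f}{L^{s_i}}\lesssim2^{j\abs\beta(1/s_i-1/q)},\qquad i=0,1.
\]
Given $\lambda>0$, take $m\in\Z$ with $2^{m\abs\beta}\sim\lambda^{-q}$. Sum the terms $j\leq m$ in $L^{s_0}$ and the terms $j>m$ in $L^{s_1}$. Chebyshev's inequality gives
\[
\abs{\{\mathcal If>\lambda\}}\lesssim\sum_{i=0,1}\lambda^{-s_i}2^{m\abs\beta(1-s_i/q)}\sim\lambda^{-q}.
\]
So $\mathcal I$ is of weak type at every point of the open segment in which the line $1/p-1/q=\alpha/\abs\beta$ meets $\inte\Omega(n)$. Since $p<q$, the Marcinkiewicz theorem gives the strong type at these points.
\end{proof}

For $q=p$, write $A_0f=\sigma*f$ and put
\[
K^0=\sigma*\phi,\qquad K^k=\sigma*(\phi_{2^{-k}}-\phi_{2^{1-k}})\quad(k\geq1).
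\]
Fix a finite set $J\subset\Z$, and let $T_k$ be convolution with $L^k=\sum_{j\in J}(K^k)_{2^j}$. The sum over $k$ telescopes, so $\sum_{k\geq0}T_k=\sum_{j\in J}A_j$ strongly on $L^2$.

\begin{lem}\label{lem:Tk}
Let $M=\abs\beta+\beta_n$. There is $\eta=\eta(p,\gamma)>0$ such that, uniformly in $J$ and for $[w]_{A_p}\leq A$,
\[
\Norm{T_k}{L^p\to L^p}\lesssim2^{-\eta k},\qquad\Norm{T_k}{L^p(w)\to L^p(w)}\lesssim_A2^{Mk}.
\]
\end{lem}

\begin{proof}
As $\sigma$ has mean zero, (B) gives $\abs{\widehat\sigma(\xi)}\lesssim\min(\abs\xi,\abs\xi^{-1/n})$. For $k\geq1$, the Fourier transform of $\phi_{2^{-k}}-\phi_{2^{1-k}}$ is $O(\min(1,2^{-k\beta_1}\abs\xi))$. Thus, for all $k\geq0$,
\[
\abs{\widehat{K^k}(\xi)}\lesssim2^{-k\beta_1/(2n)}\min(\abs\xi,\abs\xi^{-1/(2n)}).
\]
Summing over the lacunary points $(2^j)^\beta\xi$ yields $\Norm{T_k}{L^2\to L^2}\lesssim2^{-k\beta_1/(2n)}$.

The kernels $K^k$ are supported in a fixed bounded set, with $\Norm{K^k}{L^1}\lesssim1$ and $\Norm{K^k}{C^1}\lesssim2^{Mk}$. If $\abs x_\beta\geq c_\beta\abs y_\beta$, only the terms with $2^j\gtrsim\abs x_\beta$ contribute to $L^k(x)$ and $L^k(x-y)$. For these terms $\abs{(2^{-j})^\beta y}\lesssim(2^{-j}\abs y_\beta)^{\beta_1}$. Summing geometric series, we see that $L^k$ satisfies (D2) with $B\lesssim2^{Mk}$, which proves the weighted bound. Moreover,
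\[
\int_{\abs x_\beta\geq c_\beta\abs y_\beta}\abs{L^k(x-y)-L^k(x)}\ud x\lesssim\sum_{2^j\gtrsim\abs y_\beta}\min\big(1,2^{Mk}(2^{-j}\abs y_\beta)^{\beta_1}\big)\lesssim1+k.
\]
By (D1), $\Norm{T_k}{L^s\to L^s}\lesssim1+k$ for all $1<s<\infty$. Interpolation with the $L^2$ bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up} for $q=p$]
We may assume that $b$ is real and $\Norm b{\BMO^{\gamma,0}}\leq1$. Let $f,g\in L^\infty_c$ with $\Norm f{L^p}=\Norm g{L^{p'}}=1$, and put
\[
F(z)=\ave{T_k(e^{-zb}f),e^{zb}g},\qquad\abs{\re z}\leq a_p.
\]
Since $L^k$ is bounded, (D3) shows that $F$ is bounded and continuous on this strip and holomorphic inside. Lemma \ref{lem:Tk} gives $\abs{F(z)}\lesssim2^{-\eta k}$ when $\re z=0$. With $w=e^{p(\re z)b}$, it also gives $\abs{F(z)}\lesssim2^{Mk}$ on the whole strip. By the three lines theorem, $\abs{F(z)}\lesssim2^{-\eta k/2}$ when $\abs{\re z}\leq a_p\eta/(2\eta+2M)$. Cauchy's estimate now yields
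\[
\abs{\ave{[b,T_k]f,g}}=\abs{F'(0)}\lesssim2^{-\eta k/2}.
\]
Sum over $k$ and then let $J\uparrow\Z$. Both limits are justified by strong convergence on $L^2$, because $f,g,bf,bg\in L^2$.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop:smooth}
Let $(1/p,1/q)\in\Xi(n)$, $\alpha<\beta_1$ and $b\in C_c^\infty$. Then $[b,H_\gamma]\colon L^p\to L^q$ is compact.
\end{prop}

\begin{proof}
For $j\leq0$ we have $\abs{[b,A_j]f}\lesssim_b2^{j\beta_1}A_j^+\abs f$, so $\Norm{[b,A_j]}{L^p\to L^q}\lesssim_b2^{j(\beta_1-\alpha)}$. For $j>0$, choose $p_0<p$ and $q_0>q$ with $(1/p_0,1/q)$ and $(1/p,1/q_0)$ in $\inte\Omega(n)$. H\"older's inequality gives
\[
\Norm{[b,A_j]}{L^p\to L^q}\lesssim_b\Norm{A_j}{L^p\to L^{q_0}}+\Norm{A_j}{L^{p_0}\to L^q},
\]
which decays geometrically by \eqref{eq:scale}. Hence $[b,H_\gamma]=\sum_j[b,A_j]$ converges in operator norm.

Fix $j$ and let $\rho\to0$. By (B), $A_j-A_jS_\rho$ tends to zero in the operator norm of $L^2$. By \eqref{eq:scale} it stays bounded at every point of $\Xi(n)$. The point $(1/p,1/q)$ is a convex combination of $(1/2,1/2)$, with positive weight, and a point of $\Xi(n)$. By interpolation, $\Norm{A_j-A_jS_\rho}{L^p\to L^q}\to0$. Thus $[b,A_j]$ is the norm limit of the operators $[b,A_jS_\rho]$. These have kernels in $C_c^\infty(\R^{2n})$ and are therefore compact.
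\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:comp}]
We apply Theorem \ref{thm:dens}. If $\alpha\geq\beta_1$, the commutator vanishes. Otherwise Theorem \ref{thm:up} shows that it is a norm limit of commutators with symbols in $C_c^\infty$, and these are compact by Proposition \ref{prop:smooth}.
\end{proof}

\section{Density of $C_c^\infty$ in $\VMO^{\gamma,\alpha}$}

Since $\int\partial_i\phi=0$, every $b\in L^1_{\loc}$ satisfies
\begin{equation}\label{eq:grad}
\abs{\partial_iS_\rho b(x)}\lesssim\rho^{-\beta_i}\calO^0(b;Q(x,\rho)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Let $\omega(\rho)=\sup_{\ell(Q)=\rho}\calO^\alpha(b;Q)$. This function tends to zero at $0$ and at $\infty$. By \eqref{eq:grad}, $\abs{\partial_iS_\rho b}\lesssim\rho^{\alpha-\beta_i}\omega(\rho)$.

If $\alpha\geq\beta_1$, letting $\rho\to0$ shows that $\partial_1b=0$ as a distribution. Then $\calO^\alpha(b;Q)=\calO^\alpha(b;Q+se_1)\to0$ as $s\to\infty$, for every $Q$. So $b$ is constant.

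Now let $0\leq\alpha<\beta_1$. We claim that
\begin{equation}\label{eq:moll}
\Norm{b-S_\rho b}{\BMO^{\gamma,\alpha}}\lesssim\sup_{s\leq c_\beta\rho}\omega(s),\qquad\Norm{S_\rho b}{\BMO^{\gamma,\alpha}}\lesssim\sup_{s\geq\rho}\omega(s).
\end{equation}
As $S_\rho b$ is an average of translates of $b$, we have $\calO^\alpha(S_\rho b;Q)\leq\omega(\ell(Q))$. This handles the cubes with $\ell(Q)\leq\rho$ in the first estimate and those with $\ell(Q)\geq\rho$ in the second.

For $\ell(Q)\geq\rho$ in the first estimate, cover $Q$ by $O(\abs Q\rho^{-\abs\beta})$ cubes $P$ of side $\rho$. With $P^*=c_\beta^\beta P$, each of them satisfies
\[
\int_P\abs{b-S_\rho b}\leq2\int_{P^*}\abs{b-\ave b_{P^*}}\lesssim\rho^\alpha\omega(c_\beta\rho)\abs P.
\]
Summing gives $\calO^\alpha(b-S_\rho b;Q)\lesssim\omega(c_\beta\rho)$. For $\ell(Q)\leq\rho$ in the second estimate, the gradient bound gives
\[
\calO^\alpha(S_\rho b;Q)\lesssim\sum_i(\ell(Q)/\rho)^{\beta_i-\alpha}\omega(\rho)\lesssim\omega(\rho).
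\]

By \eqref{eq:moll}, the smooth function $u=S_\rho b-S_Rb$ approximates $b$ when $\rho$ is small and $R$ is large. The kernel $\phi_\rho-\phi_R$ has mean zero, so
\begin{equation}\label{eq:band}
\abs{u(x)}+\abs{\nabla u(x)}\lesssim_{\rho,R}\calO^0(b;Q(x,R)).
\end{equation}
The right side tends to zero as $\abs x\to\infty$. Hence smooth cutoffs of $u$ converge to $u$ in the norm $\Norm v{L^\infty}+\Norm{\nabla v}{L^\infty}$. This norm dominates $\Norm v{\BMO^{\gamma,\alpha}}$: use its first term when $\ell(Q)\geq1$ and its second when $\ell(Q)<1$.
\end{proof}

\section{The local oscillation estimate}\label{sec:osc}

\subsection{Outline}
Fix an index $\kappa$ with $\varepsilon_\kappa^+\neq\varepsilon_\kappa^-$, so that the component $\gamma_\kappa\colon\R\to\R$ is a bijection. Let $I=\{t>0:2<t^{\beta_\kappa}<3\}$. For $\psi\in C_c^\infty(I)$ define the measures
\[
\ave{\mu_\psi,u}=\int u(\gamma(t))\psi(t)\ud t,\qquad D_\psi=\Big(\int\psi\Big)\delta-\mu_\psi,
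\]
where $\delta$ is the Dirac mass at the origin. Then
\[
D_\psi*b(x)=\int\big(b(x)-b(x-\gamma(t))\big)\psi(t)\ud t.
\]
We bound these differences by the commutator, and then bound the oscillation of $b$ by the differences.

\subsection{From the commutator to differences}

\begin{lem}\label{lem:A}
Let $P$ be a cube of side $1$ and $E=\overline P-\gamma(\overline I)$. Then $E$ and $\overline P$ are disjoint compact sets, and for $\psi\in C_c^\infty(I)$,
\[
\Norm{D_\psi*b}{L^1(P)}\lesssim_\psi\sup\big\{\abs{\ave{[b,H_\gamma]f,g}}:\abs f\leq1_E,\ \abs g\leq1_P\big\}.
\]
\end{lem}

\begin{proof}
The sets are disjoint because $\abs{\gamma_\kappa}\geq2$ on $\overline I$, while $P$ has width $1$. Define $m\in C_c^\infty(\R)$ by $m(\gamma_\kappa(t))=t\psi(t)$ for $t\in\R$. Given $\abs g\leq1_P$ and $\xi\in\R$, put
\[
f_\xi(y)=e^{-2\pi i\xi y_\kappa}1_E(y),\qquad g_\xi(x)=e^{2\pi i\xi x_\kappa}g(x).
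\]
Fourier inversion gives
\[
\int_\R\widehat m(\xi)f_\xi(x-\gamma(t))g_\xi(x)\ud\xi=t\psi(t)1_E(x-\gamma(t))g(x)=t\psi(t)g(x).
\]
By \eqref{eq:pair} and Fubini's theorem,
\[
\ave{D_\psi*b,g}=\int_\R\widehat m(\xi)\ave{[b,H_\gamma]f_\xi,g_\xi}\ud\xi.
\]
Since $\widehat m\in L^1$, the claim follows on taking the supremum over $g$.
\end{proof}

\subsection{From differences to oscillation}

\begin{lem}\label{lem:B}
Let $Q=Q(0,1)$. There are a finite set $\Psi\subset C_c^\infty(I)$ and a number $R$, depending only on $\gamma$, such that every $b\in L^1_{\loc}$ satisfies
\[
\int_Q\abs{b-\ave b_Q}\lesssim\max_{\psi\in\Psi}\sup_{\abs z\leq R}\Norm{D_\psi*b}{L^1(Q+z)}.
\]
\end{lem}

\begin{proof}
The functions $\gamma_1',\dots,\gamma_n'$ are linearly independent on $I$. So there are $\psi_1,\dots,\psi_n\in C_c^\infty(I)$ for which $(\int\psi_j\gamma_k')_{j,k}$ is the identity matrix. Let $\Psi$ consist of the functions $\psi_j\gamma_k'$ and $\psi_j'$, and write
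\[
\mu_{jk}=\mu_{\psi_j\gamma_k'},\qquad\nu_j=\mu_{\psi_j'}.
\]
For a test function $u$, integration by parts gives $-\int(u\circ\gamma)'\psi_j=\int(u\circ\gamma)\psi_j'$. By the chain rule, this says that
\[
\sum_{k=1}^n\mu_{jk}*\partial_k\delta=\nu_j,\qquad j=1,\dots,n.
\]
This is a linear system over the commutative ring of compactly supported distributions under convolution. Let $\mathbf M=(\mu_{jk})$, and let $\Delta=\det\mathbf M$ be its determinant in this ring. Both $\Delta$ and the entries of the adjugate matrix are measures. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\partial_k\Delta=\Delta*\partial_k\delta=\sum_{j=1}^n(\adj\mathbf M)_{kj}*\nu_j.
\end{equation}

In the ring of compactly supported finite measures, consider the ideal generated by the $D_\psi$ with $\psi\in\Psi$. Modulo this ideal, each such $\mu_\psi$ equals $(\int\psi)\delta$. Thus $\mathbf M$ is congruent to the identity matrix and $\nu_j$ to zero. It follows that $\delta-\Delta$ belongs to the ideal, and by \eqref{eq:cramer} so do $\partial_1\Delta,\dots,\partial_n\Delta$. Each of these $n+1$ measures $\tau$ can therefore be written as $\tau=\sum_{\psi\in\Psi}\tau_\psi*D_\psi$, with finite measures $\tau_\psi$ supported in a fixed ball $\{\abs z\leq R\}$. By Minkowski's inequality,
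\begin{equation}\label{eq:mink}
\Norm{\tau*b}{L^1(Q)}\lesssim\max_{\psi\in\Psi}\sup_{\abs z\leq R}\Norm{D_\psi*b}{L^1(Q+z)}.
\end{equation}

Finally, $\Delta*b\in W^{1,1}_{\loc}$, with derivatives $(\partial_k\Delta)*b$. Split $b=(\delta-\Delta)*b+\Delta*b$ and apply the Poincar\'e inequality to the second term:
\[
\int_Q\abs{b-\ave b_Q}\lesssim\Norm{(\delta-\Delta)*b}{L^1(Q)}+\sum_{k=1}^n\Norm{(\partial_k\Delta)*b}{L^1(Q)}.
\]
Now use \eqref{eq:mink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
The substitution $x\mapsto x_0+\rho^\beta x$ multiplies both sides of the claimed inequality by the same factor, since $\mathrm dt/t$ is dilation invariant. So we may take $Q=Q(0,1)$. Choose $\Lambda$ so that $\Lambda^\beta Q$ contains $\overline Q+z$ and $\overline Q+z-\gamma(\overline I)$ whenever $\abs z\leq R$. Apply Lemma \ref{lem:B}, and then Lemma \ref{lem:A} with $P=Q+z$. Finally choose $z,f,g$ that attain the resulting supremum up to a factor of two.
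\end{proof}

\begin{rem}
In the plane, the algebra in Lemma \ref{lem:B} amounts to the identities
\begin{align*}
\delta-\Delta&=(\delta-\mu_{11})+\mu_{11}*(\delta-\mu_{22})+\mu_{12}*\mu_{21},\\
\partial_1\Delta&=\mu_{22}*\nu_1-\mu_{12}*\nu_2,\qquad\partial_2\Delta=\mu_{11}*\nu_2-\mu_{21}*\nu_1.
\end{align*}
In general, $\Delta$ is the image of the measure $\prod_j\psi_j(t_j)\det(\gamma_k'(t_j))\ud t$ under the map $t\mapsto\sum_j\gamma(t_j)$. So it is built from chains of $n$ arcs, like the construction in \cite{LZ}. We never have to invert this map or estimate its Jacobian.
\end{rem}

\section{Necessity for $q\geq p$}

\subsection{Boundedness}\label{sec:LB}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
The upper bound is Theorem \ref{thm:up}. For the lower bound, note that $\ell(Q)^\alpha\abs Q=\abs Q^{1/p+1/q'}$. Theorem \ref{thm:osc} and H\"older's inequality give
\begin{equation}\label{eq:test}
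\calO^\alpha(b;Q)\lesssim\Norm{[b,H_\gamma]u_Q}{L^q},\qquad u_Q:=\abs Q^{-1/p}f_Q.
\end{equation}
As $\Norm{u_Q}{L^p}\lesssim1$, we get $\Norm b{\BMO^{\gamma,\alpha}}\lesssim\Norm{[b,H_\gamma]}{L^p\to L^q}$.
\end{proof}

\begin{rem}
This lower bound holds for all $p,q\in(1,\infty)$. The two-weight version in \cite{O23} also follows, now for all $n$. Let $\mu^p\in A_p$, $\lambda^q\in A_q$ and $\nu^{1/p+1/q'}=\mu/\lambda$, and let $N$ be the norm of the commutator from $L^p(\mu^p)$ to $L^q(\lambda^q)$. The weights $\mu^p$ and $\lambda^{-q'}$ are doubling and satisfy the reverse Jensen inequality. So Theorem \ref{thm:osc} and Jensen's inequality give
\begin{align*}
\int_Q\abs{b-\ave b_Q}&\lesssim N\Norm\mu{L^p(\Lambda^\beta Q)}\Norm{\lambda^{-1}}{L^{q'}(\Lambda^\beta Q)}\\
&\lesssim_{\mu,\lambda}N\abs Q^{1/p+1/q'}\exp\ave{\log(\mu/\lambda)}_Q\leq N\nu(Q)^{1+\alpha/\abs\beta}.
\end{align*}
We do not treat the other weighted refinements of \cite{O23}.
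\end{rem}

\subsection{Compactness}

\begin{proof}[Proof of necessity in Theorem \ref{thm:comp}]
A compact operator is bounded, so $b\in\BMO^{\gamma,\alpha}$. Let $Q_i$ be cubes whose sides tend to $0$, or whose sides tend to $\infty$, or which are translates of one cube and escape to infinity. In each case, for $h\in L^\infty_c$,
\[
\abs{\ave{u_{Q_i},h}}\leq\Norm h{L^\infty}\abs{Q_i}^{-1/p}\abs{\Lambda^\beta Q_i\cap\supp h}\to0.
\]
Thus the bounded sequence $u_{Q_i}$ tends weakly to zero in $L^p$. By compactness, $\Norm{[b,H_\gamma]u_{Q_i}}{L^q}\to0$. Now \eqref{eq:test} gives $\calO^\alpha(b;Q_i)\to0$, and so $b\in\VMO^{\gamma,\alpha}$.
\end{proof}

\section{The case $q<p$}

\begin{proof}[Proof of Theorem \ref{thm:q<p}]
Write $T=[b,H_\gamma]$ and $N=\Norm T{L^p\to L^q}$.

\emph{Sufficiency.} Adding a constant to $b$ does not change $T$, so (A) and H\"older's inequality give $N\lesssim\Norm b{\dot L^r}$. By density it is enough to prove compactness for $b\in C_c^\infty$. With $E=\supp b$, we have $T=1_ET+1_{E^c}T1_E$. Multiplication by $1_E$ is bounded from $L^p$ to $L^q$, and $T$ is compact on $L^p$ and on $L^q$ by Proposition \ref{prop:smooth}. Hence both terms are compact from $L^p$ to $L^q$.

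\emph{Necessity.} Suppose that $N<\infty$. We first show that
\begin{equation}\label{eq:sharp}
\Norm{M^\#b}{L^r}\lesssim N.
\end{equation}
For finitely many $k\in\Z$, let $C_k$ be a compact subset of the open set $\{M^\#b>2^k\}$. Cover $C_k$ by finitely many cubes $Q$ with $\calO^0(b;Q)>2^k$. Vitali's lemma, applied to their dilates, gives a subfamily $\mathcal S_k$ such that the cubes $\Lambda^\beta Q$, $Q\in\mathcal S_k$, are disjoint and $\abs{C_k}\lesssim\sum_{Q\in\mathcal S_k}\abs Q$. Put
\[
X=\sum_k2^{kr}\sum_{Q\in\mathcal S_k}\abs Q<\infty.
\]
Take $f_Q,g_Q$ from Theorem \ref{thm:osc}, and multiply $g_Q$ by a unimodular constant so that $\ave{Tf_Q,g_Q}\geq0$. With independent random signs $\epsilon_{k,Q}$, let
\[
f=\sum_k2^{kr/p}\sum_{Q\in\mathcal S_k}\epsilon_{k,Q}f_Q,\qquad g=\sum_k2^{kr/q'}\sum_{Q\in\mathcal S_k}\epsilon_{k,Q}g_Q.
\]
The inner sums are bounded by $1_{V_k}$, where $V_k=\bigcup_{Q\in\mathcal S_k}\Lambda^\beta Q$. A sum of distinct terms of a geometric progression is comparable to its largest term. Hence $\abs f^p+\abs g^{q'}\lesssim\sum_k2^{kr}1_{V_k}$, and so $\Norm f{L^p}^p+\Norm g{L^{q'}}^{q'}\lesssim X$. Since $r/p+r/q'=r-1$, we obtain
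\[
X\lesssim\sum_k2^{k(r-1)}\sum_{Q\in\mathcal S_k}\ave{Tf_Q,g_Q}=\mathbb E\ave{Tf,g}\lesssim NX^{1-1/r}.
\]
Thus $\sum_k2^{kr}\abs{C_k}\lesssim X\lesssim N^r$. Taking the supremum over the choices of the sets $C_k$ proves \eqref{eq:sharp}.

It remains to find a constant to subtract from $b$. For $\rho<R$ let $u=S_\rho b-S_Rb$. The estimate \eqref{eq:band} holds for every locally integrable $b$, so $\abs u\lesssim_{\rho,R}M^\#b$ and $u\in L^r$. Also $M^\#u\leq(S_\rho+S_R)M^\#b$. By (D4) and \eqref{eq:sharp}, $\Norm u{L^r}\lesssim N$ uniformly in $\rho$ and $R$. Letting $\rho\to0$, Fatou's lemma gives $\Norm{b-S_Rb}{L^r}\lesssim N$.

By \eqref{eq:sharp} we have $\calO^0(b;Q)\lesssim N\abs Q^{-1/r}$. So \eqref{eq:grad} shows that $\nabla S_Rb\to0$ uniformly as $R\to\infty$. The functions $S_Rb$ are bounded in $L^1_{\loc}$, and therefore converge locally uniformly to a constant $c$ along some sequence $R\to\infty$. A second application of Fatou's lemma gives $\Norm{b-c}{L^r}\lesssim N$.
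\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} T. C. Anderson and A. Vagharshakyan, \emph{A simple proof of the sharp weighted estimate for Calder\'on--Zygmund operators on homogeneous spaces}, J. Geom. Anal. 24 (2014), 1276--1297.

\bibitem{BGLW} R. Bongers, Z. Guo, J. Li and B. D. Wick, \emph{Commutators of Hilbert transforms along monomial curves}, Studia Math. 257 (2021), 295--311.

\bibitem{Bou} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

\bibitem{Chr} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices 1998, no. 19, 1033--1048.

\bibitem{CO} L. Cladek and Y. Ou, \emph{Sparse domination of Hilbert transforms along curves}, Math. Res. Lett. 25 (2018), 415--436.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) 103 (1976), 611--635.

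\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{Hyt} T. Hyt\"onen, \emph{The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator}, J. Math. Pures Appl. (9) 156 (2021), 351--391.

\bibitem{Jan} S. Janson, \emph{Mean oscillation and commutators of singular integral operators}, Ark. Mat. 16 (1978), 263--270.

\bibitem{LMO} K. Li, H. Martikainen and T. Oikari, \emph{Curved commutators in the plane}, Math. Ann. 395 (2026), Paper No. 66.

\bibitem{LZ} K. Li and Y. Zeng, \emph{Curved commutators in higher dimensions}, arXiv:2609.18613 (2026).

\bibitem{Mar} J. M. Martell, \emph{Sharp maximal functions associated with approximations of the identity in spaces of homogeneous type and applications}, Studia Math. 161 (2004), 113--145.

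\bibitem{Mey} N. G. Meyers, \emph{Mean oscillation over cubes and H\"older continuity}, Proc. Amer. Math. Soc. 15 (1964), 717--721.

\bibitem{O22} T. Oikari, \emph{Lower bound of the parabolic Hilbert commutator}, Adv. Math. 404 (2022), 108451.

\bibitem{O23} T. Oikari, \emph{On the $L^p$-to-$L^q$ boundedness and compactness of commutators along monomial curves}, arXiv:2304.00621 (2023).

\bibitem{RS} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. III. Fractional integration along manifolds}, J. Funct. Anal. 86 (1989), 360--389.

\bibitem{Sar} D. Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. 207 (1975), 391--405.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. 84 (1978), 1239--1295.

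\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{TW} T. Tao and J. Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. 16 (2003), 605--638.

\bibitem{Uch} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. (2) 30 (1978), 163--171.

\bibitem{Wat} D. K. Watson, \emph{Weighted estimates for singular integrals via Fourier transform estimates}, Duke Math. J. 60 (1990), 389--399.

\end{thebibliography}

\end{document}
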